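\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Acal{\mathcal{A}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\DD{\mathbb{D}}
\newcommand\cD{\overline{\mathbb{D}}}
\newcommand\wh{\widehat}

\title[Harmonic embeddings of open Riemann surfaces by shears]{A short construction of proper harmonic embeddings of open Riemann surfaces into $\RR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alarc\'on and L\'opez that a simple almost proper holomorphic function on an open Riemann surface can be completed, by two harmonic functions, to a proper embedding into $\RR^4$. The proof uses general position over a tree and Runge--Mergelyan approximation. It also shows that the function need not be simple.

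\smallskip
\noindent{\bf Keywords}\ \ Riemann surface, harmonic map, proper embedding, shear.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 30F15, 30E10, 32Q40.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\noindent
A map from a Riemannian manifold to a Euclidean space is {\em harmonic} if the Laplacian annihilates each of its components. By a theorem of Greene and Wu \cite{GW}, $2n+1$ harmonic functions suffice to embed a connected noncompact Riemannian $n$-manifold properly. For an open Riemann surface this gives the target $\RR^5$, where double points disappear after a small perturbation. In $\RR^4$ they may persist. Nevertheless, Alarc\'on and L\'opez obtained the following result in 2022 \cite[Theorem 1.1]{AL22}.

\begin{theorem}\label{th:intro}
For each open Riemann surface $M$ there exists a proper harmonic embedding $M\to\RR^4$.
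\end{theorem}

Their main theorem \cite[Theorem 1.2]{AL22} prescribes two of the four components. A holomorphic function $z\colon M\to\CC$ is {\em almost proper} if the preimage of any compact set has only compact connected components. Alarc\'on and L\'opez proved the next statement under the further assumption that $z$ is {\em simple}, meaning that $dz$ has only simple zeros and that $z$ takes distinct values at them. Our purpose is to give a much shorter proof, in which this assumption plays no role.

\begin{theorem}\label{th:h}
Let $z\colon M\to\CC$ be an almost proper holomorphic function on an open Riemann surface. Then there is a holomorphic map $M\to\CC^2$ whose real part $h\colon M\to\RR^2$ makes $(z,h)\colon M\to\CC\times\RR^2$ a proper embedding.
\end{theorem}

Almost proper holomorphic functions exist on all open Riemann surfaces (Bishop \cite{B61}), so Theorem \ref{th:intro} follows at once.

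In Section \ref{sec:theorem} we reduce Theorem \ref{th:h}, as in \cite{AL22}, to a problem about a finite branched covering $z\colon S\to B$ of a closed disc: given $h$ such that $(z,h)$ is an embedding over a smaller disc, approximate it there by a map with the same property over $B$ (Lemma \ref{le:main}). This problem holds the whole difficulty. We solve it in Section \ref{sec:lemma} by means of three observations.
\begin{itemize}
\item For generic $h$, the map $(z,h)$ has no double points over a given tree in $B$. Taking a tree through all critical values, we are left with an unbranched covering of an annulus.
\item Over a short arc of the inner boundary of this annulus, a single linear projection of $h$ already separates the points of each fibre. Mergelyan's theorem lets us cut the annulus into sectors so that, for each sector, one projection does this over three of its four sides.
\item A {\em shear}, that is, the addition of a harmonic map with values in the kernel of that projection, cannot spoil this property, however large it is. One shear per sector removes all remaining double points.
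\end{itemize}

\begin{remark}\label{rem:credit}
Several ingredients are borrowed. The exhaustion in Section \ref{sec:theorem} and the way of securing properness are those of \cite{AL22}; the use of almost proper maps in embedding problems goes back to Bishop \cite{B61} and Sch\"urmann \cite{Sch}. We also take from \cite{AL22} the idea of prescribing constant values along lifted segments and on the sheets over a disc. The scheme of cutting an annulus by arcs, approximating first on the arcs, and then moving one coordinate on each piece while holding another was used by the same authors in \cite{AL12} to obtain properness; see also \cite[Section 3.11]{AFL}.

What is new is the use of general position to pass the branch points, and the free choice of a projection on each arc. In \cite{AL22} the two components of $h$ are built one after the other. This requires following the real analytic curves along which each of them fails to separate the fibres, carrying conditions on these curves through two nested inductions, ordering the sheets, matching that order with conformal models at the branch points, and interpolating jets. None of this is needed below. We treat the two components together, a possibility raised in \cite[Remark 1.5]{AL22}.
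\end{remark}

\begin{remark}
The maps that we add in the shears take values in real lines of $\RR^2\equiv\CC$, so they are not holomorphic unless they are constant. The argument therefore gives no information on holomorphic embeddings into $\CC^2$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\noindent
From now on $M$ is a connected open Riemann surface and $z\colon M\to\CC$ is an almost proper holomorphic function. It is nonconstant, so it is an open map and its critical points form a closed discrete set. We write $\DD$ for the open unit disc, $\mathring K$ for the interior of a set $K$, and $\|\cdot\|_K$ for the supremum norm on $K$.

For a compact set $K\subset M$, let $\Ocal(K)$ consist of the functions holomorphic near $K$, and $\Acal(K)$ of the continuous functions on $K$ that are holomorphic in $\mathring K$. Their real parts form the spaces $\Re\Ocal(K)$ and $\Re\Acal(K)$. Likewise, $\Re\Ocal(M)$ is the space of real parts of holomorphic functions on $M$. Its members are the harmonic functions whose conjugate differentials have zero periods, so it is closed under locally uniform limits.

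A compact set $K\subset M$ is {\em Runge} if no component of $M\setminus K$ is relatively compact. Our only analytic tool is the classical Runge--Mergelyan theorem, due in this setting to Bishop \cite{B58}.

\begin{theorem}\label{th:RM}
If $K\subset M$ is a Runge compact set, then every function in $\Acal(K)$ is a uniform limit on $K$ of holomorphic functions on $M$. Hence every function in $\Re\Acal(K)$ is a uniform limit on $K$ of functions in $\Re\Ocal(M)$.
\end{theorem}

Call a radius $s>0$ {\em regular} if the circle $\{|\zeta|=s\}$ contains no critical value of $z$. This excludes only countably many radii. For regular $s$, the set $z^{-1}(s\cD)$ is a surface with smooth boundary, and its components are compact and relatively open. A finite union $S$ of these components will be called a {\em block over $s\cD$}. The map $z|_S\colon S\to s\cD$ has finitely many critical values, all in $s\DD$, and it is a finite unbranched covering over their complement. In particular, the critical points of $z$ in $S$ lie in $\mathring S$. When a block $S$ has been fixed, we put
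\[
	\wh Y=S\cap z^{-1}(Y),\qquad Y\subset s\cD.
\]

\begin{lemma}\label{le:Runge}
If $Y\subset s\cD$ is compact and $\CC\setminus Y$ is connected, then $\wh Y$ is Runge.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ is a relatively compact component of $M\setminus\wh Y$, so that $\varnothing\ne\partial\Omega\subset\wh Y$. The set $z(\Omega)\setminus Y=z(\overline\Omega)\setminus Y$ is bounded, and it is open and closed in $\CC\setminus Y$. Hence it is empty. Thus $\overline\Omega$ is a connected subset of $z^{-1}(Y)\subset z^{-1}(s\cD)$ that meets $S$. It follows that $\Omega\subset S\cap z^{-1}(Y)=\wh Y$, which is absurd.
\end{proof}

\begin{definition}
An $\RR^n$-valued map $f$ {\em separates} a set $K\subset M$ if $(z,f)$ is injective on $K$. It {\em embeds} $K$ if, in addition, $f$ is smooth near $K$ and $(z,f)$ is an immersion at every point of $K$.
\end{definition}

The immersion condition matters only at critical points of $z$, where it says that $f$ is an immersion. Both properties can be tested one fibre of $z$ at a time, so
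\begin{equation}\label{eq:union}
	\text{a map that embeds $\wh Y_1$ and $\wh Y_2$ also embeds $\wh Y_1\cup\wh Y_2$.}
\end{equation}
Furthermore, an immersion that is injective on a compact set is injective near that set. Since $S$ is compact, this gives for compact $Y$:
\begin{equation}\label{eq:nbhd}
	\text{if $f$ embeds $\wh Y$, then it embeds $\wh W$ for a neighbourhood $W$ of $Y$ in $s\cD$.}
\end{equation}
We shall use the stability of embeddings in the following form.

\begin{lemma}\label{le:stable}
Let $K\subset M$ be compact and let $f\in\Re\Acal(K)^n$ separate $K$. Assume that every critical point of $z$ in $K$ lies in $\mathring K$ and that $f$ is an immersion at these points. Then every map in $\Re\Ocal(M)^n$ that is close enough to $f$, uniformly on $K$, embeds $K$.
\end{lemma}

\begin{proof}
Let $f_j\in\Re\Ocal(M)^n$ tend to $f$ uniformly on $K$. Each point of $K$ has a neighbourhood on which $(z,f_j)$ is an injective immersion for all large $j$. Indeed, near a noncritical point $z$ itself is one, and near a critical point the harmonic maps $f_j$ tend to the immersion $f$ in the $C^1$ sense. By compactness, $(z,f_j)$ is an immersion on $K$ for large $j$. Suppose that $(z,f_j)(p_j)=(z,f_j)(q_j)$ with $p_j\ne q_j$ in $K$ for infinitely many $j$. Along a subsequence $p_j\to p$ and $q_j\to q$, and $p=q$ because $f$ separates $K$. This contradicts the injectivity near $p$.
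\end{proof}

\section{Proof of Theorem \ref{th:h}}\label{sec:theorem}

\noindent
We deduce the theorem from the next lemma, which is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{le:main}
Let $S$ be a block over $s\cD$, and let $\Delta$ be either the empty set or a disc $r\cD$ of regular radius $r<s$. If $h\in\Re\Ocal(\wh\Delta)^2$ embeds $\wh\Delta$, then $h$ can be approximated uniformly on $\wh\Delta$ by maps in $\Re\Ocal(M)^2$ that embed $S$.
\end{lemma}

For $\Delta=\varnothing$ the lemma just says that some map in $\Re\Ocal(M)^2$ embeds $S$.

Fix $p_0\in M$ and regular radii $|z(p_0)|<r_1<r_2<\cdots$ tending to infinity. Let $K_n$ be the component of $z^{-1}(r_n\cD)$ containing $p_0$. These blocks increase with $n$. Each compact subset of $M$ lies in one of them, since it lies in a compact connected set containing $p_0$. We have a disjoint union
\[
	K_{n+1}\cap z^{-1}(r_n\cD)=K_n\cup L_n,
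\]
where $L_n$ is a possibly empty block over $r_n\cD$. Put $\epsilon_0=1$. We construct maps $h_n\in\Re\Ocal(M)^2$ and numbers $0<\epsilon_n\le\epsilon_{n-1}/2$ such that, for all $n\ge1$:
\begin{enumerate}[\rm (a)]
\item every $h\in\Re\Ocal(M)^2$ with $\|h-h_n\|_{K_n}\le2\epsilon_n$ embeds $K_n$;
\item $\|h_{n+1}-h_n\|_{K_n}<\epsilon_n$;
\item $|h_{n+1}|>r_n+1$ on $L_n$.
\end{enumerate}

Lemma \ref{le:main} provides a map $h_1$ that embeds $K_1$. Suppose that $h_n$ embeds $K_n$. Choose $\epsilon_n$ satisfying (a) by Lemma \ref{le:stable}. By Lemma \ref{le:main}, some $f\in\Re\Ocal(M)^2$ embeds $L_n$, and after adding a constant we have $|f|>r_n+1+\|h_n\|_{K_n}$ on $L_n$. The map equal to $h_n$ near $K_n$ and to $f$ near $L_n$ then embeds $K_n\cup L_n$. Applying Lemma \ref{le:main} to it, with $S=K_{n+1}$ and $\Delta=r_n\cD$, we get a map $h_{n+1}$ that embeds $K_{n+1}$ and satisfies (b) and (c).

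By (b), the maps $h_n$ converge locally uniformly to some $h\in\Re\Ocal(M)^2$, and $\|h-h_n\|_{K_n}\le2\epsilon_n\le1$ for all $n$. By (a), $(z,h)$ is an injective immersion of $M$. By (c) we have $|h|>r_n$ on $L_n$, while $|z|>r_n$ on the rest of $K_{n+1}\setminus K_n$. As this holds for every $n$, we get $|(z,h)|>r_n$ on $M\setminus K_n$. So $(z,h)$ is proper, and hence it is a proper embedding. \qed

\section{Proof of Lemma \ref{le:main}}\label{sec:lemma}

\noindent
By Theorem \ref{th:RM} and Lemmas \ref{le:Runge} and \ref{le:stable}, we may assume that $h\in\Re\Ocal(M)^2$. If $\Delta=\varnothing$, we take $h=0$. We shall modify $h$ three times within $\Re\Ocal(M)^2$, each time by an arbitrarily small amount on $\wh\Delta$.

\subsubsection*{Step 1: Passing the branch points}
Let $\Gamma\subset s\DD$ be the tree formed by the origin and the segments joining it to the critical values of $z|_S$. Holomorphic functions on $M$ separate points and provide local coordinates (apply Theorem \ref{th:RM} to small discs). By compactness, finitely many of them form a map $g=(g_1,\ldots,g_N)\colon M\to\CC^N$ that is an injective immersion on $S$. Identify $\RR^2$ with $\CC$ and set
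\[
	h^t=h+t\cdot g=h+t_1g_1+\cdots+t_Ng_N\in\Re\Ocal(M)^2,\qquad t\in\CC^N.
\]

We claim that $h^t$ embeds $\wh\Gamma$ for almost every $t$. At each of the finitely many critical points of $z|_S$, the Jacobian of $h^t$ in a local holomorphic coordinate $w$ is
\[
	|\partial_wh+t\cdot\partial_wg|^2-|\partial_{\bar w}h|^2.
\]
Since $\partial_wg\ne0$, this is nonzero for almost every $t$. Next, the pairs $(p,q)$ of distinct points of $\wh\Gamma$ with $z(p)=z(q)$ form a finite union of points and smooth open arcs in $M\times M$, because $z|_S$ is a trivial covering over any segment free of critical values. Let $C$ be one of these points or arcs. Since $g(p)\ne g(q)$ on $C$, the equation $h^t(p)=h^t(q)$ defines a submanifold of $C\times\CC^N$ of real codimension $2$. Its dimension is at most $2N-1$, so its projection to $\CC^N$ has measure zero. This proves the claim.

For small $t$ the map $h^t$ still embeds $\wh\Delta$, by Lemma \ref{le:stable}. Replace $h$ by $h^t$ for a small $t$ as in the claim. By \eqref{eq:union} and \eqref{eq:nbhd}, there is $\delta>0$ such that the closed $\delta$-neighbourhood $A$ of $\Delta\cup\Gamma$ lies in $s\DD$ and
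\begin{equation}\label{eq:A}
	\text{$h$ embeds $\wh A$.}
\end{equation}
Being a finite union of compact convex neighbourhoods of the origin, $A$ is given in polar coordinates by $|\zeta|\le\rho(\arg\zeta)$ for a continuous function $0<\rho<s$. All critical values of $z|_S$ lie in $\mathring A$. Hence the critical points of $z|_S$ are interior to $\wh A$, and $z|_S$ is an unbranched covering over the annulus $s\cD\setminus\mathring A$.

\subsubsection*{Step 2: Cutting the annulus into sectors}
For $\zeta\in\partial A$, the map $h$ sends the fibre of $z|_S$ over $\zeta$ injectively to a finite subset of $\RR^2$. So $\ell\circ h$ separates this fibre for some linear form $\ell\colon\RR^2\to\RR$ of norm one, and by \eqref{eq:nbhd} it separates the nearby fibres too. By compactness, we can divide $\partial A$ into consecutive closed arcs $I_1,\ldots,I_m$, $m\ge3$, and find linear forms $\ell_1,\ldots,\ell_m$ of norm one such that $\ell_k\circ h$ separates $\wh I_k$.

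Join the endpoints of these arcs radially outwards to the circle $\{|\zeta|=s\}$. These $m$ {\em spokes} cut the annulus into closed sectors $Q_1,\ldots,Q_m$ with $Q_k\cap A=I_k$. Let $T$ be the union of $A$ and the spokes. Then $U_k=Q_k\cap T$ consists of three sides of $Q_k$, namely $I_k$ and two spokes.

The set $\wh T$ is the union of $\wh A$ and the lifts of the spokes. These are pairwise disjoint arcs, each meeting $\wh A$ only at its initial point. Let $\pi\colon\wh T\to\wh A$ be the retraction that collapses each arc to that point. Then $h\circ\pi\in\Re\Acal(\wh T)^2$ equals $h$ on $\wh A$. Moreover, $\ell_k\circ h\circ\pi$ separates $\wh U_k$, since $\pi$ maps each fibre over $U_k$ bijectively onto a fibre over $I_k$.

As $T$ is star-shaped, $\wh T$ is Runge by Lemma \ref{le:Runge}. Use Theorem \ref{th:RM} to replace $h$ by a map in $\Re\Ocal(M)^2$ that is close to $h\circ\pi$ on $\wh T$. By Lemma \ref{le:stable}, the new map $h$ still satisfies \eqref{eq:A}, and
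\begin{equation}\label{eq:U}
	\text{$\ell_k\circ h$ embeds $\wh U_k$,}\qquad k=1,\ldots,m.
\end{equation}

\subsubsection*{Step 3: The shears}
Using polar coordinates, identify $Q_k$ with the square $[0,1]^2$ so that $U_k$ becomes the union of the bottom and the two vertical sides. For $0<\eta<1/2$ put
\[
	P_k=[\eta,1-\eta]\times[\eta,1]\subset Q_k,\qquad V_k=\overline{Q_k\setminus P_k}.
\]
By \eqref{eq:U} and \eqref{eq:nbhd}, we can fix $\eta$ so small that
\begin{equation}\label{eq:V}
	\text{$\ell_k\circ h$ embeds $\wh V_k$,}\qquad k=1,\ldots,m.
\end{equation}
Let $e_k\in\RR^2$ be a unit vector with $\ell_k(e_k)=0$. Since $P_k$ is simply connected, $\wh P_k$ is a disjoint union of finitely many sheets, each mapped homeomorphically onto $P_k$ by $z$. Choose a function $c_k\colon\wh P_k\to\RR$ that is constant on each sheet and whose values on any two sheets differ by more than $2\|h\|_S$. Then
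\begin{equation}\label{eq:P}
	\text{$h+c_ke_k$ separates $\wh P_k$,}\qquad k=1,\ldots,m.
\end{equation}

The compact set $E_k=A\cup\bigcup_{j\ne k}Q_j$ meets $Q_k$ in $U_k$, so it is disjoint from $P_k$. The complement of $E_k\cup P_k$ in $\CC$ is connected: it is the union of $\{|\zeta|>s\}$ and the U-shaped channel $Q_k\setminus(U_k\cup P_k)$, which reaches the circle $\{|\zeta|=s\}$. Given $\tau>0$, Lemma \ref{le:Runge} and Theorem \ref{th:RM} therefore yield functions $\varphi_k\in\Re\Ocal(M)$ with
\[
	|\varphi_k|<\tau\ \text{ on }\wh E_k,\qquad|\varphi_k-c_k|<\tau\ \text{ on }\wh P_k.
\]
Define
\[
	\tilde h=h+\varphi_1e_1+\cdots+\varphi_me_m\in\Re\Ocal(M)^2.
\]
Since $A\subset E_j$ for all $j$ and $Q_k\subset E_j$ for $j\ne k$, we have
\begin{align*}
	|\tilde h-h|&<m\tau\quad\text{on }\wh A,\\
	|\ell_k\circ\tilde h-\ell_k\circ h|&<m\tau\quad\text{on }\wh V_k,\\
	|\tilde h-(h+c_ke_k)|&<m\tau\quad\text{on }\wh P_k.
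\end{align*}
In the second line, the one uncontrolled term $\varphi_ke_k$ is annihilated by $\ell_k$.

Now take $\tau$ small and apply Lemma \ref{le:stable} to \eqref{eq:A}, \eqref{eq:V}, and \eqref{eq:P}, none of which depends on $\tau$. We find that $\tilde h$ embeds $\wh A$ and each $\wh P_k$, and that $\ell_k\circ\tilde h$, hence also $\tilde h$, embeds $\wh V_k$. The sets $A$, $V_k$, and $P_k$ cover $s\cD$, so $\tilde h$ embeds $S$ by \eqref{eq:union}. Finally, $\tilde h$ is as close to $h$ as we wish on $\wh\Delta\subset\wh A$. This proves Lemma \ref{le:main}, and with it Theorems \ref{th:h} and \ref{th:intro}. \qed

\begin{thebibliography}{9}

\bibitem{AFL}
A.~Alarc\'on, F.~Forstneri\v{c}, and F.~J. L\'opez.
\newblock {\em Minimal surfaces from a complex analytic viewpoint}.
\newblock Springer Monographs in Mathematics. Springer, Cham, 2021.

\bibitem{AL12}
A.~Alarc\'on and F.~J. L\'opez.
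\newblock Minimal surfaces in $\mathbb{R}^3$ properly projecting into $\mathbb{R}^2$.
\newblock {\em J. Differential Geom.}, 90(3):351--381, 2012.

\bibitem{AL22}
A.~Alarc\'on and F.~J. L\'opez.
\newblock Proper harmonic embeddings of open Riemann surfaces into $\mathbb{R}^4$.
\newblock arXiv:2206.03566, 2022.

\bibitem{B58}
E.~Bishop.
\newblock Subalgebras of functions on a Riemann surface.
\newblock {\em Pacific J. Math.}, 8:29--50, 1958.

\bibitem{B61}
E.~Bishop.
\newblock Mappings of partially analytic spaces.
\newblock {\em Amer. J. Math.}, 83:209--242, 1961.

\bibitem{GW}
R.~E. Greene and H.~Wu.
\newblock Embedding of open Riemannian manifolds by harmonic functions.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 25(1):215--235, 1975.

\bibitem{Sch}
J.~Sch\"urmann.
\newblock Embeddings of Stein spaces into affine spaces of minimal dimension.
\newblock {\em Math. Ann.}, 307(3):381--399, 1997.

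\end{thebibliography}

\end{document}
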